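# The Betti numbers of a random intersection of quadrics: Gaussian profile and sharp logarithmic window

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $k\ge2$ and put $d=k-1$. Let $Q_0,\dots,Q_d$ be independent $\mathrm{GOE}(n)$ matrices, with density proportional to $e^{-\operatorname{tr}Q^2/2}$, and let
$$X=\{[x]\in\mathbb{RP}^{n-1}: x^TQ_0x=\dots=x^TQ_dx=0\}.$$
Almost surely $X$ is empty or a closed manifold of dimension $n-1-k$. Homology has $\mathbb Z_2$ coefficients, and $b=\sum_i b_i$.

**Previous results.** For $k=2$, Lerario [L1] proved $\mathbb Eb(X)\sim n$. Lerario and Lundberg [LL] sharpened this to $n+\frac2{\sqrt\pi}n^{1/2}+O(n^\varepsilon)$. For every $k$ they proved $\mathbb Eb_i(X)=1+O(n^{-M})$ for all $M$, provided $|i-n/2|\ge n^\varepsilon$. They conjectured that the remaining middle Betti numbers contribute $\Theta(n^{(k-1)/2})$. For $k\ge3$, the best bounds I know of are
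$$n-o(n)\le\mathbb Eb(X)\le O(n^{k-1}),$$
from [LL] and from the deterministic bound of [L2].

**New results.** We prove the conjecture with an asymptotic constant, and we determine how the extra homology is distributed among the degrees. Put
$$\sigma^2=\frac{\log n}{\pi^2},\qquad g_n(i)=\frac1{\sigma\sqrt{2\pi}}\exp\Big(-\frac{(i-n/2)^2}{2\sigma^2}\Big).$$

**Theorem 1.** For each $k\ge2$ there is a constant $0<c_k\le 2/(\sqrt\pi\,\Gamma(k/2))$ such that
$$\sum_{i=0}^{n-1-k}\Big|\mathbb Eb_i(X)-1-c_kn^{(k-1)/2}g_n(i)\Big|=o(n^{(k-1)/2}).$$
In particular, $\mathbb Eb(X)=n+(c_k+o(1))\,n^{(k-1)/2}$.

We also replace the window $n^\varepsilon$ of [LL] by the optimal one, $\frac{\sqrt{k-1}}\pi\log n$.

**Theorem 2.** (a) For fixed $\alpha\ge0$ and all $0\le i\le n-1-k$ with $|i-n/2|\ge\alpha\log n$,
$$\mathbb E|b_i(X)-1|\le C_{k,\alpha}\,n^{(k-1-\pi^2\alpha^2)/2}.$$
(b) If $(i-n/2)/\log n\to\alpha$ and $|\alpha|<\sqrt{k-1}/\pi$, then $\mathbb Eb_i(X)=n^{(k-1-\pi^2\alpha^2)/2+o(1)}$.

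The case $k=3$ answers another question raised in [LL].

**Corollary 3.** The expected number of components of the curve $\det(\omega_0Q_0+\omega_1Q_1+\omega_2Q_2)=0$ in $\mathbb{RP}^2$ is asymptotic to $c_3n/2$.

For $k=2$ the total is known more precisely from [LL], which gives $c_2=2/\sqrt\pi$. The profile and the window are new in that case too. We do not evaluate $c_k$ for $k\ge3$.

**Method.** We use Agrachev's model for the complement of $X$ (see [AL]), and bound its homology by Morse theory and the Kac–Rice formula, in the spirit of Gayet–Welschinger [GW]. The localization and barrier strategy follows Nazarov–Sodin [NS]. To carry it out, we show that the topology at scale $n^{-1/2}$ is governed by boundedly many eigenvalues. This step uses Schur complements and the stability of persistent homology [CEH]. We then show that those eigenvalues are asymptotically independent of the index, using Stein's method and a Mermin–Wagner type logarithmic cutoff.

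**Conventions.** Constants may depend on $k$, and $n$ is large. We write $\operatorname{ind}$ for the number of positive eigenvalues. A sequence $u_n\in\ell^1(\mathbb Z)$ has a *Gaussian profile* if $\|u_n-cg_n\|_1\to0$ for some constant $c$. This class is closed under linear combinations and fixed shifts. Since $\|g_n\|_1\to1$, it is also closed under approximation in the seminorm $\limsup_n\|\cdot\|_1$.

## 2. The spectrum near zero

Let $\xi_1>\dots>\xi_n$ be the eigenvalues of $\sqrt n\,Q_0$. Their density is proportional to $e^{-\sum\xi_i^2/2n}\prod_{i<j}(\xi_i-\xi_j)$. Set $\rho=\sqrt2/\pi$, $\tau=\sigma/\rho$, and
$$N(s)=\#\{i:\xi_i>s\},\qquad \bar N(s)=\frac n2-\rho\int_0^s\sqrt{1-x^2/2n^2}\,dx .$$
We use the following published facts.

* **(A)** [F, Ch. 6–7] The one-point density of $\xi$ is uniformly bounded, and its value at $0$ tends to $\rho$. Each correlation function is locally bounded uniformly in $n$, and the point process converges in law.
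* **(B)** [FR] The even-numbered points in the union of independent $\mathrm{GOE}(n)$ and $\mathrm{GOE}(n+1)$ spectra form a $\mathrm{GUE}(n)$ spectrum with weight $e^{-x^2}$. The GUE is determinantal, so its count in an interval is distributed as a sum of independent Bernoulli variables.
* **(C)** [IK], [C, Thm 1.1] Let $N^U$ be the GUE counting function, scaled like $N$. Uniformly for $|s|\le n$ and bounded real $\theta$,
$$\log\mathbb Ee^{\theta(N^U(s)-\bar N(s))}=\theta^2\sigma^2/4+O(\theta^2+n^{-1}\log n).$$
* **(D)** [EY, Thm 2.3] Let $O$ be a fixed smooth compactly supported function of finitely many consecutive gaps around $\xi_j$. Its expectations at any two labels $j$ with $|j-n/2|\le\log^2n$ differ by $o(1)$, uniformly.

### 2.1 Counting estimates

We transfer estimates from the GUE through (B), as O'Rourke does in [O]. By interlacing, the counting functions of $\mathrm{GOE}(n)$ and $\mathrm{GOE}(n+1)$ can be coupled to differ by at most one. Hence $(\mathbb Ee^{\theta N(s)})^2=e^{O(|\theta|)}\mathbb Ee^{2\theta N^U(s)}$, and
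$$\log\mathbb Ee^{\theta(N(s)-\bar N(s))}=\theta^2\sigma^2/2+O(|\theta|+n^{-1}\log n).\tag{1}$$
Thus $(N(s)-\bar N(s))/\sigma$ is asymptotically standard normal. Jensen's inequality with $\theta=\pm\sigma^{-2}$ gives $\mathbb EN(s)=\bar N(s)+O(1)$. By a union bound and monotonicity, the event
$$\mathcal R=\{|N(s)-\bar N(s)|\le\log^2n\text{ for all }|s|\le n\}$$
has probability $1-O(n^{-p})$ for every $p$.

By (A), (B) and Jensen's inequality, the centered number of points in an interval of length $x\ge1$ has $L^p$ norm $O_p(\sqrt x)$.

For a finite complex sequence $y$, define the norm
$$\|y\|_*=\Big|\sum y_j\Big|+\Big(\sum|y_j|^2\Big)^{1/2}.$$
Let $y(s;\ell,\ell')$ list the numbers $1/(\xi_j-s)$ with $\ell<|\xi_j-s|\le\ell'$. For $|s|\le\log^2n$ and $1\le\ell<\ell'\le\infty$,
$$\big\|\,\|y(s;\ell,\ell')\|_*\big\|_{L^p}\le C_p\ell^{-1/2}.\tag{2}$$
To see this, consider the difference of the counts in $(s,s+x]$ and $[s-x,s)$. Its mean is $O(1)$ for $x\le\log^4n$. Its mean is $O(|s|)$ for all $x$, by symmetry and (A). So its $L^p$ norm is $O_p(\sqrt x)$. The sum of the two counts has norm $O_p(x)$. Summation by parts gives (2).

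### 2.2 An approximate translation

Let $T=\log^{10}n$. Choose a smooth even function $0\le v\le1$, equal to $1$ on $[-T,T]$ and to $0$ for $|x|\ge n/T$, with
$$|v'(x)|\le\frac{1+o(1)}{|x|\log n},\qquad |v''(x)|\le\frac C{x^2}.$$
Write $v[x,x']$ for its divided difference and $D=\sum v(\xi_i)\partial_i$. Define
$$U=\sum\frac{\xi_iv(\xi_i)}n-\sum_{i<j}v[\xi_i,\xi_j]-\sum v'(\xi_i),\qquad
\mathcal E=\sum\frac{v(\xi_i)^2}n+\sum_{i<j}v[\xi_i,\xi_j]^2+\sum v'(\xi_i)^2.$$
Integration by parts gives $\mathbb E\,Df=\mathbb E\,fU$. There are no boundary terms, because the density vanishes when two points meet.

**Lemma 4.** On $\mathcal R$ we have $\mathcal E\le(1+o(1))\tau^{-2}$. Moreover $\mathbb EU^2\le(1+o(1))\tau^{-2}$.

*Proof.* By Douglas's formula, $\iint v[x,x']^2$ is $2\pi$ times the least Dirichlet energy of an extension of $v$ to the upper half-plane. The radial extension gives
$$\iint v[x,x']^2\,dx\,dx'\le2\pi^2\int_0^\infty v'(r)^2r\,dr\le(2+o(1))\sigma^{-2}.$$
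We also have $|\nabla v[x,x']|\le C(T+|x|)^{-1}(T+|x'|)^{-1}$. This follows by differentiating the quotient if $|x-x'|\ge(T+|x|+|x'|)/10$, and from the bound on $v''$ otherwise.

Split $[-n,n]$ into intervals of equal length $w\sim\log^3n$. On $\mathcal R$, each contains at most $(1+o(1))\rho w$ points. Minkowski's inequality gives
$$\Big(\sum_{|\xi_i|,|\xi_j|\le n}v[\xi_i,\xi_j]^2\Big)^{1/2}\le(1+o(1))\rho\Big(\frac{\sqrt2}\sigma+\frac{Cw}T\Big).$$
The pairs $i<j$ account for at most half of this sum. All remaining terms of $\mathcal E$ total $O(1/T)$ on $\mathcal R$. This proves the first claim.

Direct differentiation gives $DU=\mathcal E+\tilde U$, where $\tilde U$ is $U$ with $v$ replaced by $vv'$. Since $\mathbb E\tilde U=0$, we get $\mathbb EU^2=\mathbb E\mathcal E$. Finally, $\mathcal E\le Cn^2$ always, so the complement of $\mathcal R$ is negligible. ∎

**Proposition 5.** Let $\psi$ be a fixed bounded measurable function of the configuration $\xi\cap[-\ell,\ell]$, with $\ell$ fixed. Then $j\mapsto\mathbb E[\psi;\,N(0)=j]$ has a Gaussian profile.

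*Proof.* Estimates below are uniform for $|j-n/2|\le\log^2n$ and $|s|\le\log^2n$. Put $m_j=(n/2-j)/\rho$ and $W=(\xi_j-m_j)/\tau$.

Since $\{\xi_j>x\}=\{N(x)\ge j\}$, (1) shows that $W$ is asymptotically standard normal. It also gives $\mathbb P(|W|>w)\le Ce^{-w}$ for $w\le\sqrt n/\tau$. Together with the crude bound $\mathbb EW^4\le n^C$, this yields $\mathbb EW^2\to1$. Also $\mathbb E[\tau UW]=\mathbb Ev(\xi_j)\to1$. Lemma 4 therefore implies
$$\mathbb E(\tau U-W)^2\to0.\tag{3}$$

Let $\chi$ and $F$ be smooth compactly supported functions, where $F$ depends on a fixed number of gaps around $\xi_j$. Put $h(w)=\chi(\tau w+m_j-s)$, and let $\bar h$ be its standard Gaussian mean. The function
$$f(w)=e^{w^2/2}\int_{-\infty}^w(h(u)-\bar h)e^{-u^2/2}du$$
solves $f'-wf=h-\bar h$. It satisfies $\|f'\|_\infty\le C$ and $\|f\|_\infty\le C\|h\|_{L^1}=O(1/\sigma)$.

On $\mathcal R$, all the points involved lie where $v=1$, so $D(f(W)F)=f'(W)F/\tau$. Integration by parts and (3) give
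$$\mathbb E[(h(W)-\bar h)F]=\mathbb E[(\tau U-W)f(W)F]+O(1/n)=o(1/\sigma).$$
Evaluating $\bar h$, we obtain
$$\mathbb E[\chi(\xi_j-s)F]=\rho\,g_n(j+\rho s)\,\mathbb EF\int\chi+o(1/\sigma).\tag{4}$$

Let $\mathcal O\subset\mathbb R^{2K}$ be the open set of strictly decreasing vectors with $K$ positive and $K$ negative entries. Let $\Theta\in C_c^\infty(\mathcal O)$. Approximate $\Theta$ uniformly by sums of products $\chi F$ with supports in a fixed compact set. Since (4) gives $\mathbb P(|\xi_j-s|\le C)=O(1/\sigma)$, (4) and (D) imply
$$\mathbb E\,\Theta(\xi_{j-K+1}-s,\dots,\xi_{j+K}-s)=\kappa_n\,g_n(j+\rho s)+o(1/\sigma),\tag{5}$$
where $\kappa_n$ is bounded and does not depend on $j$ or $s$.

Let $z$ list the $K$ nearest points on each side of $0$. For $s=0$, the left side of (5) is $\mathbb E[\Theta(z);N(0)=j]$. Sum over $|j-n/2|\le A\sigma$ and let $A\to\infty$, using (1) for the tails. This shows that $\kappa_n=\mathbb E\Theta(z)+o(1)$, which converges by (A). It also proves the proposition with $\Theta(z)$ in place of $\psi$.

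For large $K$, $\psi$ is a function of $z$ outside an event of arbitrarily small probability. The laws of $z$ are tight and, by (A), have locally uniformly bounded densities. Hence $\limsup_n\mathbb E|\psi-\Theta(z)|$ can be made arbitrarily small. ∎

Call $\xi$ *$\ell$-regular* if the following hold:

1. At most $\ell^2$ points lie in $[-\ell,\ell]$, and $\|y(0;\ell,\infty)\|_*\le\ell^{-1/3}$.
2. No point lies in $[-1/\ell,1/\ell]$, and at least $d+1$ lie in $[1,\ell]$.

By §2.1, condition 1 fails with probability $O_p(\ell^{-p})$ for every $p$, and condition 2 fails with probability $O(1/\ell)$.

**Lemma 6.** If $(j-n/2)/\log n\to\alpha$ and $\ell=(\log n)^{1/10}$, then
$$\mathbb P(N(0)=j,\ \xi\text{ is }\ell\text{-regular})\ge n^{-\pi^2\alpha^2/2-o(1)}.$$

*Proof.* Take $s=m_j$, and apply (5) to a fixed $0\le\Theta\le1$ with $\lim\kappa_n>0$. With probability at least $c/\sigma$, we have $N(s)=j$ and no point lies within $1/\ell$ of $s$.

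Impose also the following conditions. By §2.1 and Lemma 4, each fails with probability $o(1/\sigma)$.

* $\mathcal R$ holds and $|U|\le\sigma^{-1/4}$.
* At most $\ell^2$ points lie within $\ell$ of $s$, and at least $d+1$ lie in $[s+1,s+\ell]$.
* $\|y(s;\ell,T/2)\|_*\le\ell^{-1/3}/2$.

The resulting event $\mathcal A$ has probability at least $c/2\sigma$.

Apply the increasing diffeomorphism $x\mapsto x-sv(x)$ to every point. As $|s|\,\|v'\|_\infty\to0$, the ratio of the new density to the old one, multiplied by the Jacobian, is
$$\exp\big(sU-(1+o(1))s^2\mathcal E/2\big).$$
On $\mathcal A$ this is at least $n^{-\pi^2\alpha^2/2-o(1)}$. So the image of $\mathcal A$ has probability at least $n^{-\pi^2\alpha^2/2-o(1)}$.

A configuration in the image has $N(0)=j$. It is $\ell$-regular provided $\|y(0;T/2,\infty)\|_*\le\ell^{-1/3}/2$. This last condition fails with probability $O(n^{-p})$ for every $p$. Indeed, $\|y(0;T/2,n)\|_*=O(T^{-1/2})$ on $\mathcal R$, and (2) applies to $y(0;n,\infty)$. ∎

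## 3. Morse theory on the sphere of quadrics

Put $Q(\omega)=\sum\omega_aQ_a$. For $P\subset S^d$ let
$$Y_P=\{(\omega,[x])\in P\times\mathbb{RP}^{n-1}:x^TQ(\omega)x>0\},\qquad Y=Y_{S^d}.$$
The projection $Y\to\mathbb{RP}^{n-1}\setminus X$ is a bundle of open hemispheres, hence a homotopy equivalence. Duality gives $H^i(X)\cong H_{n-1-i}(\mathbb{RP}^{n-1},\mathbb{RP}^{n-1}\setminus X)$. The exact sequence of this pair yields
$$|b_i(X)-b_{n-2-i}(Y)|\le1,\qquad|b_i(X)-1|\le b_{n-1-i}(Y)+b_{n-2-i}(Y).\tag{6}$$

A *polytope* will mean the radial projection to $S^d$ of a compact convex polytope that has at most $10d$ facets and lies in an affine hyperplane missing $0$.

The fibre $Y_\omega\simeq\mathbb{RP}^{\operatorname{ind}Q(\omega)-1}$ injects in the homology of $\mathbb{RP}^{n-1}$. It therefore injects in the homology of $Y_P$ when $\omega\in P$. Consequently
$$\mathbf B_m(P):=\mathbb Eb_m(Y_P,Y_\omega)=\mathbb Eb_m(Y_P)-\mathbb P(N(0)>m)\qquad(m\ge0)$$
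does not depend on $\omega$, and it is rotation invariant.

Suppose a hyperplane cuts $P$ into $P'$ and $P''$. The Mayer–Vietoris sequence relative to a fibre over $P'\cap P''$ gives
$$\|\mathbf B(P)-\mathbf B(P')-\mathbf B(P'')\|_1\le\|\mathbf B(P'\cap P'')\|_1.\tag{7}$$

### 3.1 A Kac–Rice computation

Consider the system
$$(Q(\omega)-\lambda)x=0,\qquad x^TQ(u_a)x=0\quad(1\le a\le r),\qquad|x|=1,\tag{8}$$
with $\omega$ in a face of an affine polytope as above, and with $x$ taken up to sign. We need two cases.

* **Case I.** Here $\lambda=0$ and the face has directions $u_1,\dots,u_{r+1}$. We count solutions with $\eta:=x^TQ(u_{r+1})x>0$.
* **Case II.** Here $\lambda$ is an unknown and the face has directions $u_1,\dots,u_r$. We put $\eta=-1$.

At each point the equations form a nondegenerate Gaussian vector. By parametric transversality, almost surely all solutions are nondegenerate. Likewise, almost surely none satisfies an additional equation $x^TQ(u)x=0$ with a given $u$ linearly independent of $\omega,u_1,\dots,u_r$.

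We apply the Kac–Rice formula [AW, Ch. 6]. By invariance, take $x$ to be the last basis vector, and write
$$Q(w)=\begin{pmatrix}A(w)&b(w)\\b(w)^T&q(w)\end{pmatrix}.$$
The linear Gaussian fields $A,b,q$ are independent. Let $B$ have columns $b(u_1),\dots,b(u_r)$, and let $A'$ be the compression of $A(\omega)$ to their orthogonal complement. At a solution, the absolute Jacobian of (8) is
$$2^r|\eta|\left|\det\begin{pmatrix}A(\omega)-\lambda&B\\B^T&0\end{pmatrix}\right|=2^r|\eta|\det(B^TB)\,|\det(A'-\lambda)|.\tag{9}$$

Put $V_r=|\omega\wedge u_1\wedge\dots\wedge u_r|$. The density of the equations at zero is at most $(\pi|\omega|^2)^{-(n-1)/2}(2\pi)^{-(r+1)/2}V_r^{-1}$, with equality when $\lambda=0$. Conditionally on the equations, the factors in (9) are independent, and:

* $A'$ is $|\omega|$ times a $\mathrm{GOE}(n-1-r)$ matrix;
* $2^r\,\mathbb E\det(B^TB)=\frac{(n-1)!}{(n-1-r)!}V_r^2/|\omega|^2$;
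* in Case I, $\mathbb E\max(\eta,0)=V_{r+1}/(V_r\sqrt{2\pi})$.

Let $p_m$ be the one-point density of the unscaled $\mathrm{GOE}(m)$. The joint eigenvalue density gives
$$\mathbb E|\det(\mathrm{GOE}(m-1)-\lambda)|=\sqrt2\,\Gamma(m/2)\,e^{\lambda^2/2}p_m(\lambda).\tag{10}$$
If the expectation is restricted to index $j$, then $p_m$ is replaced by the density of the $(j+1)$-st largest eigenvalue.

We have $|\mathbb{RP}^{n-1}|=\pi^{n/2}/\Gamma(n/2)$, and $V_{r+1}/|\omega|^{r+2}$ is the spherical volume element. So in Case I the expected number of solutions per unit spherical volume is
$$(2\pi)^{-\frac{r+1}2}\frac{(n-1)!}{(n-1-r)!}\frac{\Gamma(\frac{n-r}2)}{\Gamma(\frac n2)}\,p_{n-r}(0)\sim\frac1\pi\Big(\frac n\pi\Big)^{\frac{r+1}2}.\tag{11}$$
In Case II, for orthonormal $u_a$, $1\le|\omega|\le2$ and $|\lambda|\le1$, the intensity with respect to $d\omega\,d\lambda$ is $O(n^{(r+1)/2})$.

### 3.2 Upper bounds

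We use Morse theory on compact manifolds with corners [JJT, Ch. 3]. The homotopy type of a sublevel set changes only at Kuhn–Tucker points. Such a point is nondegenerate if its multipliers are positive and the Hessian of the Lagrangian along its stratum is nonsingular. Passing it then attaches one cell, whose dimension is the number of negative eigenvalues of that Hessian.

**Lemma 7.** Uniformly over polytopes $P$ and degrees $m$,
$$\|\mathbf B(P)\|_1\le(\pi^{-1-d/2}+o(1))\,n^{d/2}\operatorname{vol}_dP+C(1+\sqrt n\operatorname{diam}P)^{d-1},\tag{12}$$
$$\mathbf B_m(P)\le Cn^{d/2}\,\mathbb P(N(-2)\ge m-d).\tag{13}$$

*Proof.* A small homothety pushes any compact subset of $Y_P$ over the relative interior of $P$. Exhaust that interior by simple polytopes, obtained by moving the facets slightly inwards. By Fatou's lemma, we may assume $P$ is simple.

Work in the affine model, and let $f=x^TQ(\omega)x$. Almost surely $0$ is a regular value of $f$ over every face. So $\{f\ge0\}$ is a compact manifold with corners, homotopy equivalent to $Y_P$.

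Sweep it by a linear function $h(\omega)$ that is nonconstant on every edge. The first sublevel sets retract to the fibre over the lowest vertex. At every other Kuhn–Tucker point the multiplier of $f$ is positive, since $h$ has no other Kuhn–Tucker point on $P$. Hence $Q(\omega)x=0$ there, and almost surely $\omega$ is not a vertex.

Choose the directions of its face so that $h(u_1)=\dots=h(u_r)=0<h(u_{r+1})$. The point is then a Case I solution. A vanishing facet multiplier would impose an additional equation, which almost surely does not happen.

The Hessian is a negative multiple of the block matrix in (9). The point is thus nondegenerate and attaches a cell of dimension $r+\operatorname{ind}A'$. Summing (11) over the faces proves (12).

To count only $m$-cells, replace $p_{n-r}(0)$ in (11) by the density at $0$ of the $(m-r+1)$-st largest eigenvalue $\lambda'$ of $\mathrm{GOE}(n-r)$. The trace is independent of the traceless part, so $\lambda'$ has an independent centered Gaussian summand of variance $1/(n-r)$. The standard Gaussian density satisfies $\varphi(x)\le\int_{x-1}^{x+1}\varphi$. Therefore the density of $\lambda'$ at $0$ is at most $\sqrt n\,\mathbb P(|\lambda'|\le(n-r)^{-1/2})$. Interlacing gives (13). ∎

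Cover $S^d$ by the projections $\mathcal F$ of the $2k$ facets of $[-1,1]^k$. Their nonempty intersections are lower-dimensional faces $\mathcal G$. The Mayer–Vietoris spectral sequence gives
$$\Big|b_m(Y)-\sum_{\mathcal F}b_m(Y_{\mathcal F})\Big|\le C\sum_{\mathcal G}\sum_{|m'-m|\le k}b_{m'}(Y_{\mathcal G}).\tag{14}$$

**Proof of Theorem 2(a).** By Poincaré duality we may assume $i\le n/2-\alpha\log n$. Then (6), (13) and (14) give
$$\mathbb E|b_i(X)-1|\le Cn^{d/2}\,\mathbb P\big(N(-2)\ge n/2+\alpha\log n-C\big).$$
Apply Markov's inequality and (1) with $\theta=\pi^2\alpha$. ∎

## 4. The topology over a small cube

Fix $R\ge1$. Constants in this section may depend on $R$. Let $P_R$ be the radial projection of $\{(1,t/\sqrt n):t\in[-R,R]^d\}$. In an eigenbasis of $Q_0$, the family over $P_R$ is, up to positive factors,
$$M(t)=\operatorname{diag}(\xi)+G(t),\qquad G(t)=\sum_{a=1}^dt_aG_a.$$
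Here the $G_a$ are independent GOE matrices, independent of $\xi$.

### 4.1 Eliminating the distant eigenvalues

Given $\ell$, let $I=\{i:|\xi_i|\le\ell\}$ and let $J$ be its complement. For $y\in\mathbb C^J$ and $A\subset J$, write $y^A=\prod_{j\in A}y_j$. For $i,i'\in I$, define
$$\Delta(y,t)=\sum_{A\subset J}y^A\det G(t)_{AA},\qquad
\Delta_{ii'}(y,t)=\sum_{A\subset J}y^A\det\begin{pmatrix}0&G(t)_{iA}\\G(t)_{Ai'}&G(t)_{AA}\end{pmatrix}.$$
At $y_j=1/\xi_j$ we have $\Delta=\det M_{JJ}(t)/\det M_{JJ}(0)$. The Schur complement of $M_{JJ}$ is then
$$S(t)=M_{II}(t)+\Psi(t),\qquad\Psi_{ii'}=\Delta_{ii'}/\Delta.$$
Let $\mathbb D=\{t\in\mathbb C^d:\max|t_a|\le2R\}$.

**Lemma 8.** For each $p\ge2$ there are $\varepsilon,C>0$, independent of $|I|$ and $|J|$, with the following property. If $\Xi$ is $\Delta$ or any $\Delta_{ii'}$, and $y,y'$ are deterministic with $\|y\|_*,\|y'\|_*\le\varepsilon$, then
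$$\Big\|\sup_{t\in\mathbb D}|\Xi(y,t)-\Xi(y',t)|\Big\|_{L^p}\le C\|y-y'\|_*.$$

*Proof.* Fix a complex $t$ with $\max|t_a|\le3R$, and write $\Xi=\sum y^AZ_A$. Let $\Xi_r$ be the part with $|A|=r\ge1$.

Each row of the determinant $Z_A$ has independent Gaussian entries of bounded variance. The inequalities of Hadamard and Hölder therefore give $\mathbb E|Z_A|^2\le(Cr)^r$.

By permutation invariance, for $|A|=|A'|=r$ the number $\mathbb EZ_A\overline{Z_{A'}}$ depends only on $u=|A\cap A'|$. The sum of $y^A\bar y^{A'}$ over such pairs is the coefficient of $(zz')^{r-u}w^u$ in
$$\prod_j(1+zy_j+z'\bar y_j+w|y_j|^2).$$
Let $|z|=|z'|=x$ and $|w|=x^2$. Treating $x|y_j|\le1$ and $x|y_j|>1$ separately, one checks that the $j$-th factor has modulus at most
$$\exp\big(\operatorname{Re}(zy_j+z'\bar y_j)+6x^2|y_j|^2\big).$$
Take $x=\sqrt r/\|y\|_*$. Cauchy's estimate bounds the coefficient by $e^{8r}(\|y\|_*^2/r)^r$. Summing over $u$ gives $\|\Xi_r\|_{L^2}\le(C\|y\|_*)^r$.

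Since $\Xi_r$ is a Gaussian polynomial of degree at most $r+1$, hypercontractivity gives $\|\Xi_r\|_{L^p}\le(C_p\|y\|_*)^r$. So $y\mapsto\Xi$ is an $L^p$-valued holomorphic map, bounded by $2$ on a $\|\cdot\|_*$-ball of fixed radius. By Cauchy's estimate it is uniformly Lipschitz on the ball of half that radius. The sub-mean-value inequality in $t$ then controls the supremum over $\mathbb D$. ∎

Call the level $\ell$ *good* if condition 1 of regularity holds and, at $y_j=1/\xi_j$,
$$|\Delta-1|\le\tfrac12\quad\text{and}\quad|\Delta_{ii'}|\le\tfrac12\qquad\text{on }\mathbb D,\text{ for all }i,i'\in I.$$
Given any $\xi$ satisfying condition 1, Lemma 8 with $y'=0$ shows that these inequalities fail with probability $O_p(\ell^{4-p/3})$. Hence, uniformly in $n$,
$$\mathbb P(\ell\text{ is not good})=O_p(\ell^{-p})\quad\text{for every }p.\tag{15}$$
At a good level, the entries of $\Psi$ are holomorphic and bounded by $1$ on $\mathbb D$. They vanish to second order at $0$.

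### 4.2 Stability

For a continuous family $A(t)$ of real symmetric matrices on $[-R,R]^d$, put
$$Y(A)=\{(t,[x]):x^TA(t)x>0\},\qquad r_m^\delta(A)=\operatorname{rank}\big(H_mY(A-\delta)\to H_mY(A+\delta)\big).$$
If $\sup_t\|A-A'\|\le\delta$ in operator norm, then inclusions give
$$r_m^{2\delta}(A)\le r_m^\delta(A')\le b_m(Y(A)).\tag{16}$$

For $\delta\le1$, let $Z_\delta$ count the critical points of $x^TM(t)x$, $|x|=1$, over all faces of the cube, with critical value in $[-\delta,\delta]$. These are Case II solutions. An $r$-face has volume $O(n^{-r/2})$, and $\lambda$ ranges over an interval of length $2\delta/\sqrt n$. Thus $\mathbb EZ_\delta\le C\delta$. By §3.1 these critical points are almost surely nondegenerate, so Morse theory gives
$$\sum_m\big(b_m(Y(M))-r_m^\delta(M)\big)\le Z_\delta .$$

Suppose $\ell$ is good. Then $\nu=\operatorname{ind}M_{JJ}(t)$ is constant. Let $\Pi$ be the coordinate projection onto $\mathbb R^I$. We claim that, compatibly with inclusions as $\lambda$ varies,
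$$H_mY(M+\lambda\Pi)\cong\begin{cases}\mathbb Z_2,&0\le m<\nu,\\H_{m-\nu}Y(S+\lambda),&m\ge\nu.\end{cases}\tag{17}$$

A continuous change of basis, independent of $\lambda$, turns $M+\lambda\Pi$ into $(S+\lambda)\oplus1_\nu\oplus(-1_{|J|-\nu})$. Contract the last block of coordinates to zero. In the remaining space, the open set where the $1_\nu$ coordinates are not all zero retracts to $\mathbb{RP}^{\nu-1}$. Its complement is $Y(S+\lambda)$, a closed submanifold of codimension $\nu$.

The homology of $\mathbb{RP}^{\nu-1}$ injects into that of the whole space, because it injects into that of the ambient projective space. The Thom isomorphism and the exact sequence of the pair now prove (17).

Since $M-\delta\le M-\delta\Pi\le M+\delta\Pi\le M+\delta$, we obtain, at every good level,
$$\sum_m\big(b_m(Y(S))-r_m^\delta(S)\big)\le Z_\delta.\tag{18}$$

**Proposition 9.** For fixed $R$, $\mathbf B(P_R)$ has a Gaussian profile.

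*Proof.* Let $\beta_j$ be the Betti number in degree $N(0)+j$ of $Y(M)$ relative to its fibre at $t=0$. Then
$$\mathbf B_m(P_R)=\sum_j\mathbb E[\beta_j;\,N(0)=m-j].\tag{19}$$
At a good level, let $\iota$ be the number of points of $\xi$ in $(0,\ell]$. Then (17) gives
$$\beta_j=b_{\iota+j}(Y(S))-\mathbf 1_{\{-\iota\le j<0\}}.\tag{20}$$

*Step 1: $\|\beta\|_1$ is uniformly integrable.* Let $\ell$ be the first good power of $2$. By (15), all its moments are bounded uniformly in $n$. A Taylor polynomial $S'$ of $S$, of degree $O(\log(2\ell/\delta))$, is within $\delta$ of $S$ on the cube. By (16) and (18),
$$\|\beta\|_1\le Z_\delta+b(Y(S')).$$

We use the theorem of [BPR]. It concerns sets defined by closed conditions on $s$ polynomials in $t\in\mathbb R^d$ and $m$ polynomials in $(t,x)\in\mathbb R^d\times\mathbb R^L$, of degree at most $D$ in $t$ and at most $2$ in $x$. Such a set has total Betti number at most $L^2(O(s+L+m)LD)^{d+2m}$.

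Apply it to $\{t\in[-R,R]^d,\ |x|^2=1,\ x^TS'(t)x\ge\varepsilon\}$. For small $\varepsilon$, this set is homotopy equivalent to the double cover of $Y(S')$. By the Gysin sequence, passing to the quotient multiplies the bound by at most $|I|+d$. So $\|\beta\|_1\le Z_\delta+C_\delta\ell^{C}$. As $\mathbb EZ_\delta\le C\delta$ and $\delta$ is arbitrary, uniform integrability follows.

*Step 2: $\beta$ is nearly local.* Choose $\delta$ small and then a fixed large $\ell$. With probability close to one, $Z_{2\delta}=0$ and $\ell$ is good.

Delete the rows and columns of $M$ with $|\xi_j|>\ell'$, and let $S'$ now be the resulting Schur complement onto $I$. This amounts to setting the corresponding $y_j$ equal to zero. Choose a fixed large $\ell'$. By (2) and Lemma 8, with probability close to one, $S'$ is defined on the cube and lies within $\delta$ of $S$.

On these events, (16) and (18) give $b_m(Y(S))=r_m^\delta(S')$ for all $m$. By (20), $\beta$ therefore agrees, with probability arbitrarily close to one, with a function of the truncated matrix family. This function does not depend on $n$, and it can be taken to vanish for $|j|>\ell^2+d$.

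*Step 3.* By Step 1 we can truncate this function to a bounded one, $\tilde\beta$, with $\limsup_n\mathbb E\|\beta-\tilde\beta\|_1$ arbitrarily small. Each $\mathbb E[\tilde\beta_j\mid\xi]$ is a fixed bounded function of $\xi\cap[-\ell',\ell']$, and only finitely many are nonzero. Proposition 5 and (19) finish the proof. ∎

## 5. Producing homology

**Lemma 10.** There are constants $c,C,\ell_0>0$ such that, for all $\ell\ge\ell_0$ and all $j$,
$$\mathbb Eb_{j-1}(Y)\ge c\,n^{d/2}e^{-C\ell^6}\,\mathbb P(N(0)=j,\ \xi\text{ is }\ell\text{-regular}).$$

*Proof.* Take $R=1$, and condition on an $\ell$-regular $\xi$ with $N(0)=j$. Choose eigenvalues $\mu_0,\dots,\mu_d\in[1,\ell]$, with coordinate eigenvectors $e_0,\dots,e_d$. On $\mathbb R^I$ define
$$G_a^*=\ell^2\sqrt{\mu_0\mu_a}\,(e_0e_a^T+e_ae_0^T),\qquad S^*(t)=M_{II}(0)+\sum t_aG_a^*,$$
$$w(t)=\mu_0^{-1/2}e_0-\ell^2\sum t_a\mu_a^{-1/2}e_a.$$
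Then $w^TS^*w=1-\ell^4|t|^2$. On the sphere $|t|=2\ell^{-2}$ this equals $-3$, while $|w|^2\le5$.

Let $V_0(t)$ be spanned by $w(t)$ and the negative eigenvectors of $M_{II}(0)$. Over that sphere, $S^*\le-1/\ell$ on $V_0(t)$.

Require that $\ell$ be good, and that all entries of $(G_a)_{II}-G_a^*$ have modulus at most $\ell^{-2}$. Given $\xi$, these two events are independent. Their intersection has conditional probability at least $e^{-C\ell^6}$, since $|I|\le\ell^2$ and each $G_a^*$ has two nonzero entries, of size at most $\ell^3$.

On this intersection, the Schwarz lemma gives $\|\Psi(t)\|\le\ell^2|t|^2$. So for $|t|=2\ell^{-2}$,
$$\|S-S^*\|\le(2\sqrt d+4)\ell^{-2}<1/\ell,$$
and $S$ is negative definite on $V_0(t)$.

Lift $V_0(t)$ to $\mathbb R^n$ by $x\mapsto(x,-M_{JJ}^{-1}M_{JI}x)$, and add the negative eigenspace of $M_{JJ}(t)$. This gives a smooth family of subspaces $V(t)$ of codimension $j-1$. The form $M(t)$ is negative definite on $V(t)$ when $|t|=2\ell^{-2}$. Consequently
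$$\{(t,[x]):|t|\le2\ell^{-2},\ x\in V(t),\ x^TM(t)x>0\}$$
is a properly embedded submanifold of $Y$, without boundary and of codimension $j-1$.

The projectivized positive eigenspace of $M(0)$ is a $(j-1)$-cycle in the fibre over $0$. It meets this submanifold transversally, at the single point $(0,[e_0])$.

The sphere $S^d$ contains $cn^{d/2}$ disjoint rotated copies of $P_1$. Each copy where the construction succeeds supplies such a cycle and such a submanifold. Their mod $2$ intersection matrix is the identity, so the cycles are independent in $H_{j-1}(Y)$. Take expectations. ∎

**Proof of Theorem 2(b).** The upper bound follows from part (a). For the lower bound, apply Lemmas 6 and 10 with $j=n-1-i$ and $\ell=(\log n)^{1/10}$. Then $e^{-C\ell^6}=n^{-o(1)}$, and (6) finishes the proof. ∎

## 6. Proof of Theorem 1

Let $\mathcal F$ be one of the $2k$ congruent polytopes in (14). We claim that for $n\ge n_0(R)$,
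$$\big\|\mathbf B(\mathcal F)-n^{d/2}\operatorname{vol}(\mathcal F)(2R)^{-d}\,\mathbf B(P_R)\big\|_1\le Cn^{d/2}/R,\tag{21}$$
with $C$ independent of $R$.

Measure lengths in units of $n^{-1/2}$. By (7) and (12), cutting a polytope of diameter $O(s)$, where $s\ge1$, causes an error $O(s^{d-1})$.

First subdivide $\mathcal F$ dyadically into pieces of diameter comparable to $n^{1/4}$. On each piece, use central projection to the tangent plane at one of its points. This chart preserves hyperplanes and distorts the metric by a factor $1+o(1)$.

Enclose the piece in a cube of side $2^q(2R+1)$ comparable to $n^{1/4}$. Subdivide that cube dyadically into cells of side $2R+1$, cutting the piece along with it. In both stages there are $O(n^{d/2}s^{-d})$ cuts in total at scale $s$. Summing over the dyadic scales gives an error $O(n^{d/2}/R)$.

Only $o(n^{d/2})$ cells meet the boundary of a piece. By (12), their contribution and their volume are both $o(n^{d/2})$.

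Every remaining cell contains a rotated copy of $P_R$, which we extract by $2d$ further cuts. The discarded parts have volume $O(R^{d-1})$ and diameter $O(R)$. By (7) and (12), the error is $O(R^{d-1})$ per cell. There are $(1+O(1/R))\,n^{d/2}\operatorname{vol}(\mathcal F)(2R)^{-d}$ such cells, and $\|\mathbf B(P_R)\|_1=O(R^d)$. This proves (21).

Let $R\to\infty$ and use Proposition 9. It follows that $n^{-d/2}\mathbf B(\mathcal F)$ has a Gaussian profile. Define $c_k$ by
$$\|2k\,n^{-d/2}\mathbf B(\mathcal F)-c_kg_n\|_1\to0.$$
By (12), $c_k\le|S^d|\,\pi^{-1-d/2}=2/(\sqrt\pi\,\Gamma(k/2))$.

Now sum the expectation of (14) over $|m-n/2|\le n^{1/4}$. For any polytope $P$, $\mathbb Eb_m(Y_P)$ differs from $\mathbf B_m(P)$ by at most one. By (12), the resulting error is $O(n^{(d-1)/2}+n^{1/4})=o(n^{d/2})$. Hence
$$\sum_{|m-n/2|\le n^{1/4}}\big|\mathbb Eb_m(Y)-c_kn^{d/2}g_n(m)\big|=o(n^{d/2}).\tag{22}$$

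Fix $\ell\ge\ell_0$ so large that $\xi$ is $\ell$-regular with probability at least $1/2$. Summing Lemma 10 over the same window gives $\sum\mathbb Eb_m(Y)\ge c'n^{d/2}$. Thus $c_k>0$.

Finally, (6) transfers (22) to $X$ with error $o(n^{d/2})$, because $g_n(n-2-i)=g_n(i+2)$. Outside the window, both $|\mathbb Eb_i(X)-1|$ and $n^{d/2}g_n(i)$ sum to $o(1)$, the former by Theorem 2(a) with large $\alpha$. ∎

## 7. Proof of Corollary 3

Let $k=3$ and $\Sigma=\{\omega\in S^2:\det Q(\omega)=0\}$. Matrices of corank at least two have codimension three. So almost surely $\Sigma$ is smooth and the index changes by one across it. Each circle of $\Sigma$ is therefore a boundary component of exactly one set $\Omega^j=\{\operatorname{ind}Q(\omega)\ge j\}$.

If $\mu$ is the maximal index, then the minimal index is $n-\mu$. For $n-\mu<j\le\mu$, the set $\Omega^j$ has $b_0(\Omega^j)+b_1(\Omega^j)$ boundary circles.

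By [AL, Thm A], there is a spectral sequence converging to $H_{n-1-*}(X)$ with $E_2^{p,q}=H^p(B^3,\Omega^{q+1})$, where $0\le q<n$. Its rows are as follows.

* Rows $q\ge\mu$ have a single $\mathbb Z_2$, in column $0$.
* Rows $q<n-\mu$ have a single $\mathbb Z_2$, in column $3$.
* The other rows have ranks $0,\ b_0(\Omega^{q+1})-1,\ b_1(\Omega^{q+1}),\ 0$.

A nonzero differential starts in column $0$ or ends in column $3$, and it lowers the row by at most two. The differentials thus have total rank $O(2\mu-n+1)$. Hence
$$b(X)=n+b_0(\Sigma)+O(2\mu-n+1).$$
By [LL], $\mathbb E\mu=n/2+O(n^\varepsilon)$ for every $\varepsilon>0$. Theorem 1 then gives $\mathbb Eb_0(\Sigma)\sim c_3n$. Every component of the projective curve, with at most one exception, lifts to two circles. ∎
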